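# Which vector-valued functionals have M-estimators, and when are they efficient?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize elicitability for all regular $\mathbb R^k$-valued functionals that are irreducible, which is the generic case. For $k\ge3$ and under a rank condition, such a functional is elicitable if and only if its influence functions at any two distributions with the same value differ by a matrix that is diagonalizable over $\mathbb R$. For $k=2$ there is one further obstruction, a curvature. The consistent loss is explicit and unique up to scale, and no regularity of losses is assumed. We also describe locally all losses of a large class of reducible functionals. Finally, we classify the efficiency gap. Among functionals that do not decouple, M-estimation always attains the semiparametric bound exactly for ratios of expectations and log-optimal portfolios.

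## 1. Introduction

Dimitriadis, Fissler and Ziegel [1] showed that the losses giving consistent M-estimators of a conditional functional $\Gamma$ are the consistent losses for $\Gamma$. This leaves three questions. Which functionals have a strictly consistent loss? What are all their losses? When is the best M-estimator efficient? The first two are the basic open problems of elicitation theory [2].

**Previous results.**

- For continuous real-valued functionals, elicitability is essentially equivalent to convexity of level sets [3, 4, 5]. This fails for vectors [6], and "apart from special cases, the characterization of elicitable vector-valued properties remains open" [7].
- Osband's principle [3], in the form of [8, Theorem 3.2 and Corollary 3.3], gives necessary differential equations for losses with smooth expectations. All losses are known for particular functionals, such as ratios of expectations [6] and vectors of quantiles, expectiles and spectral risk measures [8].
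- Navas [9] proved uniqueness or nonexistence of smooth losses for the barycenters of the curved $\alpha$-connections on the simplex. Jia [10] determined the elicitation complexity of central moments without regularity assumptions.
- M-estimators can attain the efficiency bound of [11] for means [12], but in general not for two quantiles or for (Value at Risk, Expected Shortfall) [13]. The authors of [13] anticipate this *efficiency gap* for further functionals.

**What is new.** Theorem 1 answers the first two questions for every regular irreducible functional. Theorem 2 gives a necessary condition for every regular functional, and a complete local answer for the reducible functionals that we call split. Theorem 3 answers the third question by a classification. I do not obtain a sufficient condition for general reducible functionals that are not split.

**Borrowed ideas.** On a finite outcome space, a smooth loss is a submanifold with prescribed tangent planes. That geometric problem was studied in dimensions two and three by Weiner [14] and Gorkavyy [15], and the smooth local computations below overlap with it. The form $\theta$ in Theorem 1 is modelled on the Lee form of locally conformally symplectic geometry. Section 5 uses Darboux's method for conjugate nets, and Lemma 5 adapts the classical reduction-of-codimension argument.

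## 2. Setting and results

Let $\mathcal F$ be a convex class of distributions on a measurable space $\mathcal Y$, and let $W$ be its linear span. Let $\Xi\subset\mathbb R^k$ be open, with $k\ge2$. Let $\Gamma:\mathcal F\to\Xi$ have level sets $\mathcal F_\xi=\Gamma^{-1}(\xi)$. Smooth means $C^\infty$.

A *loss* is any $\rho:\Xi\times\mathcal Y\to\mathbb R$ for which all $s_F(\xi)=E_F\rho(\xi,Y)$ exist and are finite. Not even measurability in $\xi$ is assumed. A loss is *(strictly) consistent* if $\Gamma(F)$ is a (the unique) minimizer of $s_F$ for every $F$. The functional is *elicitable* if it has a strictly consistent loss. Two losses are *equivalent* if, for each $F$, their expectations differ by a constant. A loss equivalent to $0$ is *trivial*.

Throughout, $\Gamma$ is **regular**: there is a jointly measurable $V:\Xi\times\mathcal Y\to\mathbb R^k$, with $E_F|V(\xi,Y)|$ locally bounded in $\xi$, such that $V_F(\xi)=E_FV(\xi,Y)$ satisfies:

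- **(R1)** $V_F$ is smooth and vanishes exactly at $\Gamma(F)$.
- **(R2)** For each $\xi$, the origin is interior to $\{V_F(\xi):F\in\mathcal F\}$.
- **(R3)** The Jacobian $D_F=\partial V_F(\Gamma(F))$ is invertible.

Condition (R2) is the richness assumption (V1) of [8]. Put
$$\mathcal D_\xi=\operatorname{span}\{D_F:F\in\mathcal F_\xi\},\qquad R_{FG}=D_F^{-1}D_G\quad(F,G\in\mathcal F_\xi).$$
The influence function at $F$ is $-D_F^{-1}V(\xi,\cdot)$. So $R_{FG}$ maps the influence function at $G$ to that at $F$, and it depends only on $\Gamma$. Call $\Gamma$ **irreducible** if, for each $\xi$, the matrices $R_{FG}$ have no common invariant subspace other than $0$ and $\mathbb R^k$.

A *symmetrizer* at $\xi$ is a matrix $g$ such that $gD_F$ is symmetric for all $F\in\mathcal F_\xi$. It is *positive* if all $gD_F$ are positive definite. By (R3) and convexity of $\mathcal F_\xi$, it suffices that one of them is.

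**Theorem 1.** *Let $\Gamma$ be irreducible.*

**(a)** *$\Gamma$ is elicitable if and only if the following three conditions hold.*

1. *Each $\xi$ has a positive symmetrizer. (The one of norm $1$, $g(\xi)$, is then unique and smooth in $\xi$.)*
2. *The forms $\omega_F=(gV_F)\cdot d\xi$ satisfy $d\omega_F=\theta\wedge\omega_F$ for a smooth $1$-form $\theta$ independent of $F$.*
3. *If $k=2$, then $d\theta=0$.*

**(b)** *In that case $\theta=d\varphi$ for a function $\varphi$. Fix a path $\gamma_\xi$ from a base point to each $\xi$. Then*
$$\rho^*(\xi,y)=\int_{\gamma_\xi}e^{-\varphi(z)}g(z)V(z,y)\cdot dz$$
*is strictly consistent, and every consistent loss is equivalent to $c\rho^*$ for some $c\ge0$. If $\Gamma$ is not elicitable, every consistent loss is trivial.*

**(c)** *Suppose $k\ge3$ and $\dim\mathcal D_\xi\ge k(k+1)/2$ for all $\xi$. Then $\Gamma$ is elicitable if and only if every $R_{FG}$ is diagonalizable over $\mathbb R$.*

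Checking (a) takes only linear algebra and differentiation. The hypotheses of (c) hold unless there is a linear coincidence. For example, suppose $V_F=\nabla s_F$. Then $\mathcal D_\xi$ is the whole space $\mathrm{Sym}_k$ of symmetric matrices whenever $\partial_as_F(\xi)$ and $\partial_a\partial_bs_F(\xi)$, $a\le b$, are linearly independent as functions of $F$.

On a finite outcome space, a smooth submersion with convex level sets is automatically regular (Section 7). There, (c) identifies exactly what must be added to convexity of level sets.

For reducible functionals we need two definitions.

- $\Gamma$ is **split** near $\xi_0$, with block sizes $n_1,\dots,n_r$, if there are smooth invertible matrix fields $L,X$ near $\xi_0$ such that
$$L\mathcal D_\xi X=\mathrm{Sym}_{n_1}\oplus\dots\oplus\mathrm{Sym}_{n_r}$$
and $LD_FX$ is positive definite for $F\in\mathcal F_\xi$. Vectors of quantiles and (VaR, ES) are split with blocks of size one.
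- A *local loss* at $\xi_0$ is a loss on a neighbourhood $U$ of $\xi_0$ such that every $s_F$ is smooth and, if $\Gamma(F)\in U$, has a critical point with positive definite Hessian at $\Gamma(F)$.

**Theorem 2.**

**(a)** *If $\Gamma$ is elicitable, positive symmetrizers exist on a dense open subset of $\Xi$.*

**(b)** *Let $\Gamma$ be split near $\xi_0$. Then there are coordinates adapted to the blocks, and each block $J$ of size two has a curvature $\kappa_J$, defined in (6). If $\Gamma$ is elicitable, all $\kappa_J$ vanish. A local loss at $\xi_0$ exists if and only if all $\kappa_J$ vanish near $\xi_0$. In that case the germs of local losses, up to equivalence, are parametrized bijectively by one positive constant for each block of size at least two, and one germ of a positive smooth function of one variable for each block of size one.*

For efficiency, assume also:

- **(R4)** $E_F[VV^\top](\xi)$ is finite and smooth in $\xi$, and its value $\Sigma_F$ at $\Gamma(F)$ is invertible.

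A *design* consists of a finitely valued covariate $x$, a smooth model $m(x,\vartheta)$, and conditional laws $F_x\in\mathcal F$ with $\Gamma(F_x)=m(x,\vartheta_0)$. Write $B_x=\partial_\vartheta m(x,\vartheta_0)$, and let $D,\Sigma$ be evaluated at $F_x$. We require $\Lambda=E[B^\top D^\top\Sigma^{-1}DB]$ to be invertible. The estimating function $A_xV$ has sandwich covariance
$$\mathcal V=\Delta^{-1}E[A\Sigma A^\top]\Delta^{-\top},\qquad\Delta=E[ADB],$$
and Chamberlain's bound [11] is $\Lambda^{-1}$.

An M-estimator uses consistent losses $\rho_x$ with smooth expectations. They may depend on $x$ and on the true law. Their expected gradients have the form $h_xV_F$ (Lemma 2). As in [13], the estimator's covariance is taken to be $\mathcal V$ with $A_x=B_x^\top h_x$. We say $\Gamma$ has **no efficiency gap** if in every design some M-estimator has $\mathcal V=\Lambda^{-1}$.

Say that $\Gamma$ *decouples* at $\xi$ if, for some invertible $L,X$, all $LD_FX$ and $L\Sigma_FL^\top$ with $F\in\mathcal F_\xi$ are block diagonal with the same two nonempty blocks. To first order, $\Gamma$ then consists of two separate and always uncorrelated problems.

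In the next two definitions, $w$ is a diffeomorphism of $\Xi$ onto an open subset of $\mathbb R^k$, and $a:\mathcal Y\to\mathbb R^k$, $b:\mathcal Y\to\mathbb R$.

- $\Gamma$ is a *ratio of expectations* if $w(\Gamma(F))=E_Fa/E_Fb$ with $E_Fb>0$.
- $\Gamma$ is a *log-optimal portfolio* if $-\log\big(b(y)+a(y)\cdot w(\xi)\big)$ is a strictly consistent loss. Kelly portfolios and maximum likelihood weights for a mixture of known densities have this form.

**Theorem 3.** *Assume (R4), and assume that $\Gamma$ decouples nowhere.*

**(a)** *If $\Gamma$ is not irreducible, it has no efficiency gap if and only if it is a ratio of expectations.*

**(b)** *If $W$ contains all point masses, $\Gamma$ has no efficiency gap if and only if it is a ratio of expectations or a log-optimal portfolio.*

The hypothesis in (b) holds whenever $\mathcal F$ allows small contaminations by point masses.

## 3. Tools

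Call $(F_0,\dots,F_k)$ a *simplex at $\xi_0$* if $0$ is interior to the convex hull of the vectors $V_{F_i}(\xi_0)$. Simplices exist by (R2), and they remain simplices at nearby points. Near $\xi_0$, the vectors $V_{F_1},\dots,V_{F_k}$ form a basis. The barycentric coordinates $p_i(\xi)$ of the origin are smooth and positive, and
$$P(\xi)=\sum_ip_i(\xi)F_i\in\mathcal F_\xi .$$
We call $P$ a *section*. Differentiating $\sum p_iV_{F_i}=0$ gives
$$D_P=-\sum_iV_{F_i}\nabla p_i^\top.\tag{1}$$
By (R3), $p=(p_1,\dots,p_k)$ is therefore a local coordinate system.

For any $F\in\mathcal F$ and small $\varepsilon>0$, replacing $F_0$ by $(1-\varepsilon)F_0+\varepsilon F$ gives another simplex at $\xi_0$. We call this *inserting $F$*. If $F\in\mathcal F_{\xi_0}$, the value of the new section at $\xi_0$ is a proper mixture of $P(\xi_0)$ and $F$. So each element of $\mathcal F_{\xi_0}$ is a linear combination of values of sections. In particular, finitely many matrices $D_{P(\xi_0)}$ span $\mathcal D_{\xi_0}$, and $\dim\mathcal D_\xi$ is lower semicontinuous.

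**Lemma 1.**

(a) *Let $\ell_\mu(\xi)$ be linear in $\mu\in W$ and smooth in $\xi$, with $\ell_F(\xi)=0$ for $F\in\mathcal F_\xi$. Then $\ell_\mu=c\cdot V_\mu$ for a unique smooth $c(\xi)$.*

(b) *$\Gamma$ is smooth in the weights of any finite mixture, and $\Xi$ is contractible.*

*Proof.* (a) Define $c$ by the required identity for $F_1,\dots,F_k$. The relations $\sum p_i\ell_{F_i}=0$ and $\sum p_iV_{F_i}=0$ give it for $F_0$. Inserting $F$ gives it for $F$.

(b) Smoothness follows from the implicit function theorem, (R1) and (R3). A partition of unity glues sections into a locally finite mixture $P(\xi)\in\mathcal F_\xi$ on all of $\Xi$. For fixed $F$, the map $\Gamma((1-t)P(\xi)+tF)$ contracts $\Xi$ to a point. ∎

**Lemma 2 (Osband's principle without smoothness).** *Let $\rho$ be consistent.*

(a) *Each $s_F$ is locally bounded and Lebesgue measurable. There is a unique matrix-valued Radon measure $h$ with $\nabla s_F=hV_F$, as distributions, for all $F$. For each section $P$, the measure $hD_P$ is symmetric and positive semidefinite.*

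(b) *If $h$ is a smooth function, every $s_F$ is smooth.*

(c) *If $\rho$ is strictly consistent, no nowhere vanishing smooth vector field $X$ on a nonempty open set satisfies $Xs_F=0$ for all $F$.*

*Proof.* (a) Take a simplex and write $s_i=s_{F_i}$. The Bayes risk $\beta(p)=\min_\xi\sum_{i=0}^kp_is_i(\xi)$ is finite and concave. The vector $(s_i(\xi)-s_0(\xi))_{i\ge1}$ is a supergradient of $\beta$ at $p(\xi)$. It is therefore locally bounded and equals $\nabla\beta(p(\xi))$ almost everywhere. Also $\sum p_is_i=\beta\circ p$. So each $s_i$ is locally bounded and measurable, and inserting $F$ gives the same for $s_F$.

Put $\delta_i=s_i(\xi+tv)-s_i(\xi)$. Consistency gives
$$\sum_ip_i(\xi)\delta_i\ge0\ge\sum_ip_i(\xi+tv)\delta_i.\tag{2}$$
Divide the first inequality by $t>0$, let $t\to0$ in distributions, and use both $v$ and $-v$. This yields
$$\sum_ip_i\nabla s_i=0.\tag{3}$$
Define the distribution $h$ by $\nabla s_i=hV_{F_i}$ for $i\ge1$. By (3), the identity also holds for $i=0$. Inserting $F$ gives it for $F$ near each point. These local definitions glue by uniqueness.

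By (1), $M:=hD_P=-\sum\nabla s_i\nabla p_i^\top$. Taking the curl of (3) shows that $M$ is symmetric. Subtract the two outer expressions in (2), divide by $t^2$, and let $t\to0$. This gives $v^\top Mv\ge0$. Nonnegative distributions are measures, so $M$ is a measure by polarization, and so is $h=MD_P^{-1}$.

(b) Each $s_i$ agrees almost everywhere with a smooth function. So the continuous function $\beta\circ p=\sum p_is_i$ is smooth. The supergradient then equals $\nabla\beta$ everywhere, and each $s_i$ is smooth. Now insert $F$.

(c) Choose coordinates with $X=\partial_1$. Then $s_0,\dots,s_k$ agree almost everywhere with functions independent of the first coordinate. By Fubini's theorem there are $\xi\ne\xi'$ with $s_i(\xi)=s_i(\xi')$ for all $i$. Both points minimize $s_{P(\xi)}$, a contradiction. ∎

**Lemma 3.** *Let $h$ be a smooth field of positive symmetrizers on $\Xi$ such that every form $(hV_F)\cdot d\xi$ is closed. Then $\rho(\xi,y)=\int_{\gamma_\xi}h(z)V(z,y)\cdot dz$ is strictly consistent.*

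*Proof.* By Fubini's theorem the integral exists almost surely under each $F$; set $\rho=0$ elsewhere. Since $\Xi$ is contractible, $\nabla s_F=hV_F$.

Take $F,G$ with $\Gamma(F)\neq\Gamma(G)$. Put $F_t=(1-t)F+tG$, $\xi_t=\Gamma(F_t)$ and $H_t=h(\xi_t)D_{F_t}$. The equation $\nabla s_{F_t}(\xi_t)=0$ and its $t$-derivative give, at $\xi_t$,
$$\nabla s_F=-t(\nabla s_G-\nabla s_F)=tH_t\dot\xi_t .$$
Hence
$$s_F(\Gamma(G))-s_F(\Gamma(F))=\int_0^1t\,\dot\xi_t^\top H_t\dot\xi_t\,dt>0 .$$
By (R2), every point of $\Xi$ is some $\Gamma(G)$. ∎

In the next lemma, the coordinate indices are partitioned into blocks $I,J,\dots$.

**Lemma 4.** *Suppose $L$ is smooth and invertible on an open set, and $L\mathcal D_\xi$ is the space of all block-diagonal symmetric matrices. Put $v=LV_F$ and $\omega^I_F=\sum_{a\in I}v_a\,d\xi^a$. There are smooth $1$-forms $\Theta^I_J$, independent of $F$, with*
$$d\omega_F^I=\sum_J\Theta^I_J\wedge\omega_F^J.\tag{4}$$
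*For $I\ne J$, the form $\Theta^I_J$ involves only the $d\xi^a$ with $a\in I$.*

*Proof.* For $F\in\mathcal F_\xi$ we have $\partial_bv_a(\xi)=H_{ab}$, where $H=LD_F$. So $d\omega^I_F(\xi)=0$. By Lemma 1(a), $d\omega^I_F=\sum_av_aT^a$ for smooth $2$-forms $T^a$ depending on $I$. Apply $d$ and evaluate at $F\in\mathcal F_\xi$:
$$\sum_{a,b}H_{ab}\,d\xi^b\wedge T^a=0 .$$
By linearity, this holds for every block-diagonal symmetric $H$. Thus $d\xi^b\wedge T^a+d\xi^a\wedge T^b=0$ whenever $a,b$ lie in one block $J$.

The case $a=b$ gives $T^a=\theta_a\wedge d\xi^a$. The general case then gives $(\theta_a-\theta_b)\wedge d\xi^a\wedge d\xi^b=0$. So the coefficient of $d\xi^c$ in $\theta_a$ is the same for all $a\in J\setminus\{c\}$. Take this as the coefficient of $d\xi^c$ in $\Theta^I_J$, and take $0$ if $J=\{c\}$. Then $T^a=\Theta^I_J\wedge d\xi^a$ for $a\in J$, which is (4).

Every term of $d\omega^I_F$ contains some $d\xi^a$ with $a\in I$. Since the vectors $v$ span $\mathbb R^k$ as $F$ varies, the same holds for each of the forms $T^b$. For $b\in J\ne I$, this gives the last assertion. ∎

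## 4. Proof of Theorem 1

**Symmetrizers.** Let $g$ be a symmetrizer at $\xi$, and put $N=(\operatorname{range}g)^\perp$. By symmetry, $\ker(gD_F)=N$, so $D_FN=\ker g$ for all $F\in\mathcal F_\xi$. Thus $N$ is invariant under every $R_{FG}$. By irreducibility, every nonzero symmetrizer is invertible.

If $g$ is positive and $g'$ is any symmetrizer, $(gD_F)^{-1}g'D_F$ has a real eigenvalue $t$. Then $g'-tg$ is a singular symmetrizer, so $g'=tg$.

Suppose $\xi_0$ has a positive symmetrizer $g_0$. Choose sections $P_1,\dots,P_m$ whose Jacobians span $\mathcal D_{\xi_0}$. The linear equations saying that all $gD_{P_j(\xi)}$ are symmetric have rank $k^2-1$ at $\xi_0$. Solving $k^2-1$ independent ones gives:

> (†) Near $\xi_0$ there is a smooth invertible field $\tilde g$ with $\tilde g(\xi_0)=g_0$, such that any matrix symmetrizing all $D_{P_j(\xi)}$ is a multiple of $\tilde g(\xi)$.

This proves the uniqueness and smoothness asserted in condition 1.

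**Nontrivial consistent losses are smooth and strictly consistent.** Let $\rho$ be consistent, with measure $h$. If $h=0$, then $\rho$ is trivial by Lemma 2(b). Otherwise take $\xi_0\in\operatorname{supp}h$ and sections $P_j$ whose Jacobians span $\mathcal D_{\xi_0}$. Write $h=\hat h\,|h|$ with $\hat h$ of norm $1$.

For $|h|$-almost every $\xi$ near $\xi_0$, all $\hat h(\xi)D_{P_j(\xi)}$ are symmetric positive semidefinite. Along a sequence of such points tending to $\xi_0$, take a subsequential limit $g_0$ of $\hat h$. It is a nonzero symmetrizer at $\xi_0$, hence invertible, hence positive. By (†), $h=\lambda\tilde g$ near $\xi_0$ for a scalar measure $\lambda$.

The forms $\eta_i=(\tilde gV_{F_i})\cdot d\xi$, $1\le i\le k$, of a simplex are a coframe. They satisfy
$$0=d(ds_{F_i})=d\lambda\wedge\eta_i+\lambda\,d\eta_i .$$
So each $d\lambda\wedge d\xi^a$ is $\lambda$ times a smooth form. Since $k\ge2$, each $\partial_b\lambda$ is $\lambda$ times a smooth function. Bootstrapping in local Sobolev spaces shows that $\lambda$ is smooth. If $\lambda(\xi_0)=0$, uniqueness for linear ODEs gives $\lambda=0$ near $\xi_0$, which contradicts $\xi_0\in\operatorname{supp}h$.

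Thus $\operatorname{supp}h$ is open and closed, so it equals $\Xi$. Moreover $h$ is a smooth field of positive symmetrizers. By Lemmas 2(b) and 3, $\rho$ is strictly consistent.

If $h'$ comes from a second nontrivial consistent loss, then $h'=\lambda h$ with $\lambda$ smooth and positive. Closedness gives $d\lambda\wedge ds_F=0$ for all $F$, so $\lambda$ is constant.

**Parts (a) and (b).** If $\Gamma$ is elicitable, write $g=e^\varphi h$. Then $\omega_F=e^\varphi ds_F$, and conditions 1–3 hold with $\theta=d\varphi$.

Conversely, applying $d$ to condition 2 gives $d\theta\wedge\omega_F=0$ for all $F$. Hence $d\theta\wedge d\xi^a=0$ for every $a$, which forces $d\theta=0$ when $k\ge3$. For $k=2$ this is condition 3. By contractibility, $\theta=d\varphi$. The forms $e^{-\varphi}\omega_F$ are closed, so Lemma 3 applies. The remaining claims of (b) were proved above.

**Part (c).** If $g$ is a positive symmetrizer, $R_{FG}=(gD_F)^{-1}(gD_G)$ is diagonalizable over $\mathbb R$. For the converse we use a theorem of Randé and de Seguins Pazzis [16]:

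> A linear space of real $k\times k$ matrices, each diagonalizable over $\mathbb R$, has dimension at most $k(k+1)/2$. If equality holds, the space is $X\,\mathrm{Sym}_k\,X^{-1}$ for some invertible $X$.

The convex cone generated by $\{D_G:G\in\mathcal F_\xi\}$ spans $\mathcal D_\xi$, so some $D_F$ is interior to it in $\mathcal D_\xi$. For $D\in\mathcal D_\xi$ and small $\varepsilon>0$, we can write $D_F+\varepsilon D=cD_G$. Then $D_F^{-1}D=(cR_{FG}-\mathrm{Id})/\varepsilon$ is diagonalizable.

Hence $D_F^{-1}\mathcal D_\xi=X\,\mathrm{Sym}_k\,X^{-1}$, and $X^{-\top}X^{-1}D_F^{-1}$ is a positive symmetrizer. So condition 1 holds and $g\mathcal D_\xi=\mathrm{Sym}_k$. Lemma 4 with one block gives condition 2. ∎

## 5. Proof of Theorem 2

**Part (a).** By semicontinuity, there is a dense open set on which both $\mathcal D_\xi$ and the space $\mathfrak g_\xi$ of symmetrizers have locally constant dimension. There both spaces vary smoothly, so having a positive symmetrizer is an open condition. Suppose that no point of some small ball in this set has one.

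For a section $P$, the subspace $S_\xi=\mathfrak g_\xi D_{P(\xi)}\subset\mathrm{Sym}_k$ then contains no positive definite matrix. By separation, any such subspace $S$ is orthogonal to a nonzero positive semidefinite matrix $Q$. Every positive semidefinite element of $S$ annihilates the range of $Q$.

We can therefore select a unit vector $x(S)$ annihilated by all positive semidefinite elements of $S$. By semialgebraic choice and stratification [17], we can make $x$ smooth on each of finitely many submanifolds of the Grassmannian that cover its domain. Their preimages under $\xi\mapsto S_\xi$ are locally closed and cover the ball, so one of them has nonempty interior. There $X(\xi)=x(S_\xi)$ is smooth.

By Lemma 2(a), the density of $hD_P$ with respect to $|h|$ is a positive semidefinite element of $S_\xi$. So $X^\top h=0$, which contradicts Lemma 2(c).

**Part (b), Step 1: coordinates.** Let $X_a$ be the columns of $X$, viewed as vector fields, and put $v=LV_F$. For $F\in\mathcal F_\xi$ we have $X_bv_a=H_{ab}$ at $\xi$, where $H=LD_FX$.

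Fix a block $I$, an index $a\in I$, and indices $b,c\notin I$. By Lemma 1(a), $X_cv_a=\sum_e\gamma^e_{ca}v_e$, and likewise for $b$. Write $[X_b,X_c]=\sum_eC^e_{bc}X_e$ and apply this field to $v_a$:
$$\sum_eC^e_{bc}H_{ae}=\sum_e\big(\gamma^e_{ca}H_{eb}-\gamma^e_{ba}H_{ec}\big).$$
By linearity we may take $H$ to be the identity on block $I$ and zero elsewhere. This gives $C^a_{bc}=0$.

By Frobenius' theorem there are functions $\xi^a$, $a\in I$, whose differentials span the annihilator of $\{X_b:b\notin I\}$. Over all blocks these functions form coordinates, which we centre at $\xi_0$. In them $X$ is block diagonal. Replacing $(L,X)$ by $(X^{-\top}L,\mathrm{Id})$ puts us in the setting of Lemma 4.

**Step 2: curvature.** Put $\Omega^I_J=d\Theta^I_J-\sum_K\Theta^I_K\wedge\Theta^K_J$. Applying $d$ to (4) gives $\sum_J\Omega^I_J\wedge\omega^J_F=0$ for all $F$. Hence
$$\Omega^I_J\wedge d\xi^a=0\qquad(a\in J).\tag{5}$$
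If $n_J\ge3$, this gives $\Omega^I_J=0$. If $n_J=1$, it says that $\Omega^I_J$ vanishes on the hyperplanes $\xi^J=\text{const}$.

If $J=\{a,b\}$, then $\Omega^I_J$ is a multiple of $d\xi^a\wedge d\xi^b$. On the $J$-coordinate planes, $\Theta^K_J$ vanishes for all $K\ne J$. Restricting to these planes shows that $\Omega^I_J=0$ for $I\ne J$, and that $\Omega^J_J=\kappa_J\,d\xi^a\wedge d\xi^b$, where
$$\kappa_J=d\Theta^J_J(\partial_a,\partial_b).\tag{6}$$

**Step 3: the equations for a loss.** The symmetrizers are the matrices $\big(\bigoplus_I\lambda_I\mathrm{Id}\big)L$. So a consistent loss satisfies
$$ds_F=\sum_I\lambda_I\omega^I_F\tag{7}$$
with measures $\lambda_I$. By Lemma 1(a), a local loss satisfies (7) with smooth positive $\lambda_I$. Conversely, smooth positive $\lambda_I$ that make the right side of (7) closed give a local loss, by the path integral of Lemma 3.

Put $e_J=d\lambda_J+\sum_I\lambda_I\Theta^I_J$. By (4), closedness means that $e_J\wedge d\xi^a=0$ for all $J$ and all $a\in J$.

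Work on a small cube centred at the origin. Define the *$J$-leaves* to be the slices $\xi^J=\text{const}$ if $n_J=1$, and the whole cube otherwise. Closedness says exactly that each $e_J$ vanishes on the $J$-leaves.

If $n_J=2$, this implies $\partial_a\lambda_J=-\lambda_J\Theta^J_J(\partial_a)$ for $a\in J$. Cross-differentiation gives $\kappa_J\lambda_J=0$. Where $\kappa_J\ne0$, we get $\lambda_J=0$ and so $\partial_as_F=0$ for $a\in J$. This is impossible for a local loss. By Lemma 2(c), it is also impossible for a strictly consistent loss.

**Step 4: solving the equations.** Suppose all $\kappa_J$ vanish. Then every $\Omega^I_J$ vanishes on the $J$-leaves. Let $\pi_J\xi$ be the projection of $\xi$ to the $\xi^J$-axis if $n_J=1$, and the origin otherwise. Prescribe the data $f_J=\lambda_J\circ\pi_J$. Any solution satisfies
$$\lambda_J(\xi)=f_J(\xi)-\int_{[\pi_J\xi,\,\xi]}\sum_I\lambda_I\Theta^I_J=:f_J(\xi)+(\mathcal K\lambda)_J(\xi).$$
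On a small enough cube, $\mathcal K$ has norm at most $1/2$ for the supremum norm. On the same cube, for every multi-index $\alpha\ne0$,
$$\|\partial^\alpha\mathcal K\lambda\|_\infty\le\tfrac12\|\partial^\alpha\lambda\|_\infty+C_\alpha\|\lambda\|_{C^{|\alpha|-1}} .$$
By induction on $m$, the series $\sum_n\mathcal K^nf$ converges in every $C^m$. So the integral equation has a unique solution, and it is smooth.

It remains to show that this solution makes $e_J$ vanish on the $J$-leaves. Differentiating the integral equation along its segment shows that $e_J$ annihilates the radial vector $\xi-\pi_J\xi$. Also
$$de_J=\sum_Ie_I\wedge\Theta^I_J+\sum_I\lambda_I\Omega^I_J .$$
Let $\bar e_I$ be $e_I$, with its $d\xi^I$ component deleted if $n_I=1$. For $I\ne J$ with $n_I=1$, the form $\Theta^I_J$ is a multiple of $d\xi^I$. Therefore $d\bar e_J=\sum_I\bar e_I\wedge\Theta^I_J$ on the $J$-leaves.

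Since the radial component vanishes, Poincaré's homotopy formula on each leaf gives $\|\bar e\|_\infty\le C\delta\|\bar e\|_\infty$, where $\delta$ is the side of the cube. For small $\delta$, this forces $\bar e=0$. The solution is positive near the origin exactly when the data are positive there. ∎

## 6. Proof of Theorem 3

Direct expansion gives
$$\mathcal V-\Lambda^{-1}=E[Z\Sigma Z^\top],\qquad Z=\Delta^{-1}A-\Lambda^{-1}B^\top D^\top\Sigma^{-1}.$$
So, as in [13], efficiency is equivalent to
$$A_x=CB_x^\top D_{F_x}^\top\Sigma_{F_x}^{-1}\quad\text{for all }x\text{ and one invertible }C.\tag{8}$$

**Sufficiency.** It is enough to find, for each $F$, a consistent loss with $h(\Gamma(F))=D_F^\top\Sigma_F^{-1}$. Equivalently, $s_F$ must have Hessian $\mathcal I_F=D_F^\top\Sigma_F^{-1}D_F$ at $\Gamma(F)$. Use $w$ as coordinates.

For a ratio of expectations, take $\rho=\frac12b\,\xi^\top Q\xi-\xi^\top Qa$ with $Q=\mathcal I_F/E_Fb$.

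For a log-optimal portfolio in (b), take $\rho=-\log(b+a\cdot\xi)$. Since $b+a\cdot\xi>0$ on an open set, all derivatives of $\rho$ are locally bounded uniformly in $y$. Since $W$ contains the point masses, $\nabla\rho=hV$ pointwise. The vectors $a(y)$ span $\mathbb R^k$ by strict consistency, so $h$ is invertible. The identity $\nabla^2\rho=\nabla\rho\,\nabla\rho^\top$ gives $hD_F=h\Sigma_Fh^\top$, that is, $h=D_F^\top\Sigma_F^{-1}$.

**Necessity, Step 1: an algebraic condition.** Fix $F\in\mathcal F_\xi$. Take three covariate values, with $F_x=F$, $\vartheta_0=0$ and $m(x,\vartheta)=\xi+B_x\vartheta$. Here $B_x=\mathcal I_F^{-1/2}N_x^{1/2}$, where
$$N_1=\mathrm{Id},\qquad N_2=\operatorname{diag}(1,\dots,k),\qquad N_3=\mathrm{Id}+\mathbf 1\mathbf 1^\top .$$
By (8), each $CN_x=B_x^\top(h_xD_F)B_x$ is symmetric. So $C$ is symmetric and commutes with $N_2$ and $N_3$, which makes it scalar. Thus $h_x(\xi)$ is a nonzero multiple of $D_F^\top\Sigma_F^{-1}$. It is also a symmetrizer, so
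$$D_F^\top\Sigma_F^{-1}D_G\ \text{ is symmetric for all }F,G\in\mathcal F_\xi.\tag{9}$$

**Step 2: a dichotomy.** Fix $\xi$ and $F_0\in\mathcal F_\xi$. By linear changes of $V$ and $\xi$, assume $D_{F_0}=\Sigma_{F_0}=\mathrm{Id}$. By (9), all $D_G$ are symmetric, and $T_F=D_F\Sigma_F^{-1}$ is symmetric and commutes with all $D_G$. Let $\mathcal C$ be the algebra of matrices commuting with all $D_G$. Then $\Sigma_F=T_F^{-1}D_F$ with $T_F\in\mathcal C$. Since $\Gamma$ does not decouple, the symmetric matrices $D_F,\Sigma_F$ have no common nontrivial invariant subspace.

Differentiating $T_{(1-t)F_0+tG}$ at $t=0$ gives
$$D_G-\Sigma_G=(\mathrm{Id}-T_G^{-1})D_G\in\mathcal C .$$
Hence $[D_G,D_F](\mathrm{Id}-T_G^{-1})=0$ for all $F\in\mathcal F_\xi$.

Let $U_G$ be the largest subspace that is invariant under all $D_F$ and annihilated by all $[D_G,D_F]$. It contains the range of $\mathrm{Id}-T_G^{-1}$. By maximality it is invariant under $\mathcal C$, and hence under all $\Sigma_F$. There are therefore two cases.

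- If $U_G=0$, then $\Sigma_G=D_G$.
- If $U_G=\mathbb R^k$, then $D_G$ commutes with all $D_F$ and $\Sigma_F$. Its eigenspaces are invariant, so $D_G$ is scalar.

Both conclusions are affine conditions on $G$, and a convex set covered by two affine subspaces lies in one of them. Undoing the normalization, each $\xi$ satisfies one of:

- **(α)** $\dim\mathcal D_\xi=1$.
- **(β)** $D_F^\top\Sigma_F^{-1}$ is the same for all $F\in\mathcal F_\xi$.

They cannot both hold, since then all normalized $D_F,\Sigma_F$ would be scalar and $\Gamma$ would decouple. Condition (α) is closed in $\xi$ by semicontinuity. Condition (β) is closed because it can be tested on sections, along which $D$ and $\Sigma$ are continuous. As $\Xi$ is connected, one of the two holds everywhere.

Under (β), the normalized matrices satisfy $\Sigma_F=D_F$, so the absence of decoupling makes $\Gamma$ irreducible. Part (a) now follows from the next lemma.

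**Lemma 5.** *If $\dim\mathcal D_\xi=1$ for all $\xi$, then $\Gamma$ is a ratio of expectations.*

*Proof.* For $\mu\in W$, put locally $v=D_P^{-1}V_\mu$ and $n=\partial_1v_1$. By Lemma 1(a), $\partial_bv_a-\delta_{ab}n$ is a smooth linear combination of $v_1,\dots,v_k$. Given $b$, choose $a\ne b$. The identity $\partial_b\partial_av_a=\partial_a\partial_bv_a$ then shows that $\partial_bn$ is a smooth linear combination of $v$ and $n$.

So $(v,n)$ solves a linear ODE along every curve. The space $\{\mu:V_\mu(\xi)=0,\ \partial V_\mu(\xi)=0\}$ is the kernel of $(v,n)$ and has codimension $k+1$. By the ODE it is independent of $\xi$, so it equals $\{\mu:V_\mu\equiv0\}$.

We can therefore choose $k+1$ of the functions $V_a(\xi,\cdot)$, forming a vector $f$, such that $V_F(\xi)=M(\xi)E_Ff$ with $M$ smooth of rank $k$. By (R1), $E_Ff$ is nonzero and spans $\ker M(\Gamma(F))$.

The convex cone $\{tE_Ff:t>0,\ F\in\mathcal F\}$ misses the origin. It is also open. Indeed, for a simplex at $\xi=\Gamma(F)$, the vectors $E_{F_i}f$ form a basis, and $E_Ff$ is a positive multiple of $\sum p_i(\xi)E_{F_i}f$. So some linear functional is positive on the cone. After a change of basis, $f=(b,a)$ with $E_Fb>0$.

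Now $\ker M(\xi)$ is spanned by $(1,w(\xi))$ with $w$ smooth, and $w(\Gamma(F))=E_Fa/E_Fb$. By (R1), $w$ is injective. Differentiating $M(\xi)(1,w(\xi))=0$ and using (R3) shows that $\partial w$ is invertible. ∎

**Step 3: case (β), when $W$ contains the point masses.** Step 1 provides a nontrivial consistent loss $\rho$. By Section 4, it is strictly consistent and its field $h$ is smooth and positive. Replace $V$ by $hV$, so that $V=\nabla\rho$ pointwise.

By (9), $D_F^\top\Sigma_F^{-1}$ is a positive symmetrizer. It therefore equals $\tau(\xi)\mathrm{Id}$, where $\tau>0$ is smooth by (R4). Thus $D_F=\tau\Sigma_F$ on level sets. Lemma 1(a), evaluated at point masses, gives
$$\partial_aV_b-\sum_c\gamma^c_{ab}(\xi)V_c=\tau V_aV_b\qquad\text{for all }(\xi,y).$$
The coefficients are symmetric in $a,b$, so they define a torsion-free connection $\tilde\nabla$ with $\tilde\nabla_aV_b=\tau V_aV_b$. Let $\mathcal R$ be its curvature tensor. Commuting two covariant derivatives gives
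$$-\sum_e\mathcal R^e{}_{cab}V_e=(\partial_a\tau\,V_b-\partial_b\tau\,V_a)V_c .$$
Take expectations under $F\in\mathcal F_\xi$. The left side vanishes, so $\partial_a\tau\,(\Sigma_F)_{bc}=\partial_b\tau\,(\Sigma_F)_{ac}$. The rows of $\Sigma_F$ are independent and $k\ge2$, so $\tau$ is constant. The displayed identity then gives $\mathcal R=0$.

Since $\Xi$ is simply connected, the parallel $1$-forms have a basis that is a global coframe. They are closed because the torsion vanishes, so this basis is $dw_1,\dots,dw_k$ for a local diffeomorphism $w$. The function $u=e^{-\tau\rho}$ satisfies
$$\tilde\nabla du=u\,(\tau^2\,d\rho\otimes d\rho-\tau\tilde\nabla d\rho)=0 .$$
Hence $u=b(y)+a(y)\cdot w(\xi)$, and $\tau\rho=-\log(b+a\cdot w)$. Strict consistency makes $w$ injective. So $\Gamma$ is a log-optimal portfolio. ∎

## 7. Consequences and examples

**Finite outcome spaces.** Let $\mathcal F$ be convex and relatively open in the interior of a finite probability simplex. Let $\Gamma$ be a smooth submersion onto $\Xi$ with convex level sets. Then $\Gamma$ is regular.

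To see this, extend $\Gamma$ to the cone over $\mathcal F$, constant on rays. Each level set is a convex cone and a relatively closed submanifold of codimension $k$. It is therefore the intersection of the domain with a linear subspace, namely $\ker d\Gamma$ at any of its points. A partition of unity gives a smooth map $P(\xi)\in\mathcal F_\xi$. Then $V(\xi,y)=-(\partial\Gamma/\partial p_y)(P(\xi))$ satisfies (R1) and (R2). Differentiating $V_p(\Gamma(p))=0$ gives (R3).

**The spatial median has only one loss.** Let $\mathcal F$ consist of the finite mixtures of nondegenerate Gaussians on $\mathbb R^k$. Take $V=e:=(\xi-y)/|\xi-y|$. The spatial median is regular, with
$$D_F=E_F\big[(\mathrm{Id}-ee^\top)/|\xi-Y|\big].$$
For a unit vector $u$, equal mixtures of two narrow Gaussians at $\xi\pm u$ have $D_F\to\mathrm{Id}-uu^\top$. These limits span $\mathrm{Sym}_k$, so $\Gamma$ is irreducible. By Theorem 1, every consistent loss is equivalent to $c|\xi-y|$. The univariate median, by contrast, has a loss for every increasing function.

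**Theorem 1(c) fails for $k=2$.** Let $\xi=(x,z)$, and let $\mathcal F$ be all distributions on a small open ball around $(0,0,1,1,0)\in\mathbb R^5$. Put
$$V_1=y_1+y_3x+y_5z,\qquad V_2=y_2+y_5x+y_4z-\tfrac12y_1x^2-\tfrac13y_3x^3-\tfrac12y_5x^2z .$$
By the implicit function theorem, the zero of $V_F$ near the origin defines a regular functional onto its open image. One checks that $\partial_xV_2-\partial_zV_1=-xV_1$. So the $D_F$ are symmetric and close to $\mathrm{Id}$, and they span $\mathrm{Sym}_2$. Every $R_{FG}$ is therefore diagonalizable. But $\theta=x\,dz$ is not closed, so every consistent loss is trivial.

**Median and median absolute deviation.** On smooth positive densities $f$, the pair $(m,s)$ is identified by $V=(1\{y\le m\}-\frac12,\ 1\{|y-m|\le s\}-\frac12)$. Its Jacobians are
$$\begin{pmatrix}f(m)&0\\ f(m+s)-f(m-s)&f(m+s)+f(m-s)\end{pmatrix}.$$
They span the lower triangular matrices, which have no invertible symmetrizer. By Theorem 2(a), no loss, however irregular, elicits the pair.

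**The gaps anticipated in [13].** Suppose the $D_G$ on a level set are diagonal and not all proportional. Then (9) makes $\mathcal I_F$ commute with a nonscalar diagonal matrix, so $\Sigma_F$ has a zero entry. On smooth positive densities with finite variance, consider two functionals.

- Several expectiles, with $V_i=|1\{y\le\xi_i\}-\alpha_i|(\xi_i-y)$.
- Range Value at Risk with its two quantiles at levels $\alpha_1<\alpha_2$. Here $V_i=1\{y\le\xi_i\}-\alpha_i$ for $i=1,2$, and
$$V_3=\xi_3-\frac{\alpha_2\xi_2-(\xi_2-y)^+-\alpha_1\xi_1+(\xi_1-y)^+}{\alpha_2-\alpha_1}.$$

In both cases the Jacobians are diagonal and not all proportional. All components of $V$ are nonconstant and nonincreasing in $y$, so all entries of $\Sigma_F$ are positive. Hence (9) fails. For every $F$, the three-point design of Section 6 has an efficiency gap.
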